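\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,hyperref}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Transverse instability of $b$-KP waves]{Periodic $b$-KP waves under transverse perturbation: the complete small-amplitude classification and instability at large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

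\begin{abstract}
We decide the transverse spectral stability of the small periodic traveling waves of the $b$-KP equation for every $b$, every wave number, and both signs of the transverse dispersion. These waves are stable under co-periodic perturbations if and only if $b=-1$, and they are always unstable under localized or bounded perturbations. This settles the $b$-KP-II problem left open by Chen, Fan, Wang and Xu, and corrects their stability assertion for $b$-KP-I. We then remove the restriction on the amplitude. For every $b>1$ except one transcendental number, each smooth periodic wave of $b$-KP-II is unstable at arbitrarily large transverse wave numbers. In the Camassa--Holm and Degasperis--Procesi cases, each such wave is unstable for both signs of the dispersion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A periodic wave train may be stable in a one-dimensional model and still break up once it is allowed to vary along its crests. The study of this transverse instability began with Kadomtsev and Petviashvili \cite{KP}. For periodic KdV waves the answer depends on the sign of the transverse dispersion. They are unstable in the KP-I flow \cite{JZ,Har,HSS}, whereas Haragus, Li and Pelinovsky \cite{HLP} used integrability to prove spectral stability in the KP-II flow. Other equations of KP type are treated in \cite{HW,BKP}, and three-dimensional instabilities of Stokes waves in \cite{BMR}.

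This paper concerns the $b$-KP equation
\begin{equation}\label{bKP}
\left[(1-\p_x^2)u_t+(b+1)uu_x+\kappa u_x-bu_xu_{xx}-uu_{xxx}\right]_x+\sigma u_{yy}=0,
\qquad b\in\R,\ \kappa>0.
\end{equation}
It is called $b$-KP-I if $\sigma=-1$ and $b$-KP-II if $\sigma=1$. The values $b=2$ and $b=3$ give two-dimensional versions of the Camassa--Holm (CH) and Degasperis--Procesi (DP) equations. Line solitary waves are unstable for CH-KP-I \cite{CJ}, and the small ones are linearly stable for CH-KP-II \cite{GLP}.

The closest earlier work is that of Chen, Fan, Wang and Xu \cite{CFWX}, who studied $2\pi/k$-periodic waves of small amplitude. Their main theorem involves the sign of
\begin{equation}\label{Delta}
\Delta:=(b+1)\left[(b+1)+(7-2b)k^2\right].
\end{equation}
For co-periodic perturbations it gives a long-wave transverse instability when $\sigma\Delta<0$. When $\sigma\Delta>0$, it asserts transverse stability for $b$-KP-I (given longitudinal stability), and stability under long transverse waves for $b$-KP-II. The infinitely many eigenvalue collisions of $b$-KP-II at finite transverse wavelength are left open there, as is the case $\Delta=0$. The same approach has since been applied to a $b$-Novikov equation \cite{LHC}. We know of no earlier transverse stability result for large periodic waves of \eqref{bKP}.

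\subsection{Main results}
The first theorem covers all values of the parameters. Stability is understood as in Definition \ref{def}.

\begin{theorem}[Waves of small amplitude]\label{thm1}
Let $b\in\R$, $\kappa,k>0$ and $\sigma=\pm1$. There is $a_*>0$ such that, for $0<|a|<a_*$, the $2\pi/k$-periodic wave of amplitude $a$ in Lemma \ref{lem small} is
\begin{enumerate}[label=\textup{(\alph*)}]
\item transversely spectrally stable under co-periodic perturbations if and only if $b=-1$;
\item transversely spectrally unstable under localized perturbations and under bounded perturbations.
\end{enumerate}
\end{theorem}

In particular, small periodic waves of CH-KP-II are unstable, unlike those of KP-II and unlike the small solitary waves. The theorem also shows that $b$-KP-I has no stability region $\Delta<0$. In that region we find an instability with growth rate of order $|a|$; see Remark \ref{rem correction}.

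The second theorem needs no smallness. Let $b_*\approx3.647$ be the unique solution $b>1$ of
\begin{equation}\label{bstar}
1+\cos\theta+\cos5\theta=0,\qquad \theta=\frac{\pi(b+1)}{2b+1}.
\end{equation}
This number is transcendental (Lemma \ref{lem bstar}).

\begin{theorem}[Waves of arbitrary amplitude]\label{thm2}
Let $u(x-ct)$ be any nonconstant smooth periodic traveling wave of \eqref{bKP} with $u<c$, and consider co-periodic perturbations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma=1$, $b>1$ and $b\ne b_*$, the wave is transversely spectrally unstable. More precisely, there are transverse wave numbers $\ell_p\to\infty$, each of which carries a positive real eigenvalue.
\item If $\sigma=-1$ and $b\in\{2,3\}$, the wave is transversely spectrally unstable.
\item If $\sigma=\pm1$ and $b=-1$, the wave is transversely spectrally stable.
\end{enumerate}
\end{theorem}

Theorem \ref{thm2} is not a full classification. At large amplitude we do not decide the values of $(b,\sigma)$ that it omits. We also do not address nonlinear instability.

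The small-amplitude analysis uses the framework of \cite{Har,CFWX}. The leading coupling between two colliding modes is a finite sum over chains of frequencies, as in the theory of Hill's equation \cite{LK} and of Stokes waves \cite{BCMV}. The task is to find, for each $(b,k)$, a collision whose coupling has the right sign. For Theorem \ref{thm2}(a) we use the observation of Rousset and Tzvetkov \cite{RT} that a simple eigenvalue of the stationary problem produces instability. To show that all large eigenvalues are simple, we continue the wave into the complex plane and compute a reflection coefficient at its nearest singularity. This idea comes from the theory of above-barrier reflection \cite{PK}.

Sections \ref{sec waves} and \ref{sec form} describe the waves and the spectral problem. Co-periodic perturbations are studied in Section \ref{sec small} for small waves and in Section \ref{sec large} for general waves. Section \ref{sec nonper} treats non-periodic perturbations. The algebraic computations are in the appendices.

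\subsection{Notations}
We write $x$ for the moving coordinate $x-ct$, and $T$ for the minimal period of the wave. The $L^2$ inner product over a period is $\langle\cdot,\cdot\rangle$, and $\Z^*=\Z\setminus\{0\}$. Throughout,
\[
\phi:=c-u,\qquad \gamma:=\kappa+bc .
\]
For small waves we use the parameters
\[
\nu:=b+2,\qquad s:=(b+1)(1+k^{-2}),\qquad c_0:=\frac{\kappa}{1+k^2}.
\]
Numbered statements of \cite{CFWX} refer to its arXiv version.

\section{Periodic traveling waves}\label{sec waves}

A periodic traveling wave of \eqref{bKP} satisfies
\begin{equation}\label{profile}
(\kappa-c)u+(c-u)u''+\frac{b+1}{2}u^2-\frac{b-1}{2}(u')^2=\text{const}.
\end{equation}
Differentiating, we get
\begin{equation}\label{third}
\phi\phi'''+b\phi'\phi''-(b+1)\phi\phi'+\gamma\phi'=0.
\end{equation}

\begin{lemma}[{\cite[Lemma 2.1]{CFWX}}]\label{lem small}
For $b\in\R$ and $\kappa,k>0$ there is a family of smooth, even, $2\pi/k$-periodic solutions of \eqref{profile} with zero right-hand side, analytic in a small parameter $a$, such that $u=a\cos kx+O(a^2)$ and $c=c_0+O(a^2)$.
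\end{lemma}

These waves satisfy $u<c$. We take $a$ to be the first cosine coefficient of $u$, and we set $\epsilon=a/(2c_0)$. The quadratic terms of \eqref{profile} have the symbol $k^2Q$, where
\begin{equation}\label{Q}
Q(m,n):=\frac{b+1}{k^2}+m^2+n^2+(b-1)mn=s+(\nu-1)(mn-1)+(m-n)^2 .
\end{equation}
If $u=c_0\sum_n w_ne^{inkx}$, then \eqref{profile} reads
\[
\Big[n^2-1+\frac{c-c_0}{c_0k^2}(1+k^2n^2)\Big]w_n=\frac12\sum_mQ(m,n-m)w_mw_{n-m}.
\]
By induction, the coefficient of $\epsilon^j$ in $u/c_0$ is a trigonometric polynomial of degree at most $j$. Its coefficient of $e^{\pm ijkx}$ is the number $W_j$ defined by
\begin{equation}\label{W}
W_1=1,\qquad (j^2-1)W_j=\frac12\sum_{m=1}^{j-1}Q(m,j-m)W_mW_{j-m}.
\end{equation}
In particular $W_2=s/6$ and $W_3=W_2(s+\nu)/8$.

For large waves we need the following standard description; compare \cite{EJ}.

\begin{lemma}\label{lem large}
Let $b>1$, and let $\phi>0$ be a nonconstant periodic solution of \eqref{third}. Then
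\[
(\phi')^2=R(\phi):=\phi^2-r_1\phi+r_0-r_2\phi^{1-b},\qquad r_0,r_1,r_2>0,\quad r_1=2\gamma/b .
\]
The function $R$ has three simple positive zeros $\phi_1<\phi_2<\phi_3$. After a translation, $\phi$ is even and increases from $\phi_1$ to $\phi_2$ on $[0,T/2]$.
\end{lemma}

\begin{proof}
By \eqref{third}, $\phi^b(\phi''-\phi+\gamma/b)$ is constant. One more integration gives the form of $R$. The extreme values $\phi_1,\phi_2$ of $\phi$ are simple zeros of $R$, and $R>0$ between them. So $R$ is not convex, which forces $r_2>0$. Since $R\to+\infty$ at infinity, there is a third zero $\phi_3>\phi_2$. Descartes' rule of signs, which holds for real exponents, shows that $\phi_3$ is simple and that the four coefficients of $R$ alternate in sign.
\end{proof}

\section{Formulation of the spectral problem}\label{sec form}

For a perturbation $e^{\lambda t+i\ell y}V(x)$, the linearization of \eqref{bKP} is $\cT(\lambda,\ell)V=0$, where
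\begin{equation}\label{T}
\begin{gathered}
\cT(\lambda,\ell):=\lambda(1-\p_x^2)\p_x+\cH-\sigma\ell^2,\qquad \cH:=\p_x^2\cM,\\
\cM:=\phi\,\p_x^2+(b-1)\phi'\p_x+\phi''-(b+1)\phi+\gamma .
\end{gathered}
\end{equation}
The parameters $\lambda,\ell$ in \cite{CFWX} equal ours divided by $k$. Equation \eqref{third} says that $\cM\phi'=0$.

\begin{definition}\label{def}
The wave is transversely spectrally stable under co-periodic, localized or bounded perturbations if $\cT(\lambda,\ell)$ is invertible whenever $\Re\lambda>0$ and $\ell\in\R\setminus\{0\}$, as a map
\[
H^4(\R/T\Z)\to L^2(\R/T\Z),\qquad H^4(\R)\to L^2(\R),\qquad\text{or}\qquad C^4_{\rm bdd}(\R)\to C_{\rm bdd}(\R),
\]
respectively. Otherwise it is transversely spectrally unstable.
\end{definition}

Since $\phi>0$, the operator $\cT$ is elliptic. On periodic functions it is therefore Fredholm of index zero, and its kernel consists of smooth functions. It preserves the functions of mean zero, and for $\ell\neq0$ its kernel has mean zero.

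\section{Periodic perturbations: waves of small amplitude}\label{sec small}

\subsection{A criterion for unstable collisions}
Let $\Lambda$ be $\Z^*$ or $\frac12+\Z$; the second choice is needed only in Section \ref{sec nonper}. Put
\[
V=\sum_{n\in\Lambda}V_ne^{inkx},\qquad \lambda=ic_0k^3\omega,\qquad \sigma\ell^2=c_0k^4\mu .
\]
After division by $c_0k^4n^2$, the $n$th component of $\cT V=0$ is
\begin{equation}\label{Fourier}
\Big[D(n)+\frac{c-c_0}{c_0k^2}(1+k^2n^2)\Big]V_n=\sum_{m\in\Lambda}Q(n-m,m)w_{n-m}V_m,
\end{equation}
where
\[
D(n):=n^2-1-\omega\,\frac{1+k^2n^2}{n}-\frac{\mu}{n^2}.
\]
A \emph{collision} $(q,p)$ is a real point $(\omega_0,\mu_0)$ at which $D$ has exactly two zeros $q<p$ in $\Lambda$. At such a point define
\begin{equation}\label{chain}
C_{q\to p}:=\sum\ \prod_{i=1}^rQ(n_i-n_{i-1},n_{i-1})W_{|n_i-n_{i-1}|}\ \prod_{i=1}^{r-1}\frac1{D(n_i)}.
\end{equation}
The sum runs over all chains $q=n_0<n_1<\dots<n_r=p$ in $\Lambda$, with $r\geq1$. Define $C_{p\to q}$ by the same formula, summed over decreasing chains from $p$ to $q$.

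\begin{lemma}\label{lem coll}
Suppose that a collision satisfies $pq\,C_{q\to p}C_{p\to q}<0$. For small $\epsilon\ne0$ there is a real number $\mu_\epsilon=\mu_0+O(\epsilon)$ such that \eqref{Fourier}, with $\mu=\mu_\epsilon$, has a nontrivial solution with
\begin{equation}\label{rate}
\Re\lambda=c_0k^3|\epsilon|^{p-q}\bigg[\Big(\frac{|pq\,C_{q\to p}C_{p\to q}|}{(1+k^2p^2)(1+k^2q^2)}\Big)^{1/2}+o(1)\bigg].
\end{equation}
In particular, if $\mu_0\neq0$, there is a growing mode for $\sigma=\operatorname{sgn}\mu_0$.
\end{lemma}

\begin{proof}
Write \eqref{Fourier} as $(D-\sum_{j\ge1}\epsilon^jB_j)V=0$. By Section \ref{sec waves}, each $B_j:H^2\to L^2$ has real matrix entries and shifts frequencies by at most $j$. Its entry from $n$ to $n\pm j$ is $Q(\pm j,n)W_j$.

Near $(\omega_0,\mu_0)$, the multiplier $D$ is an isomorphism from $H^2$ to $L^2$ on the modes other than $p$ and $q$. We solve for those modes by a Neumann series. What remains is $F\,(V_p,V_q)^{\mathsf T}=0$, where the $2\times2$ matrix $F(\omega,\mu,\epsilon)$ is analytic, and real for real arguments.

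Let $j=p-q$. A term of the series that connects $p$ and $q$ has order at least $\epsilon^j$. Equality holds only for monotone chains in which each factor makes its largest possible shift. Hence, as $(\omega,\mu,\epsilon)\to(\omega_0,\mu_0,0)$,
\begin{equation}\label{F}
F=\begin{pmatrix}D(p)+O(\epsilon)&-\epsilon^j(C_{q\to p}+o(1))\\-\epsilon^j(C_{p\to q}+o(1))&D(q)+O(\epsilon)\end{pmatrix}.
\end{equation}
The Jacobian of $(D(p),D(q))$ with respect to $(\omega,\mu)$ is nonzero, because $n(1+k^2n^2)$ is strictly increasing. The implicit function theorem gives a locally unique real point $(\omega_\epsilon,\mu_\epsilon)$ at which both diagonal entries of $F$ vanish. Then, locally uniformly in $X\in\mathbb C$,
\[
\epsilon^{-2j}\det F(\omega_\epsilon+\epsilon^jX,\mu_\epsilon,\epsilon)\longrightarrow
\frac{(1+k^2p^2)(1+k^2q^2)}{pq}X^2-C_{q\to p}C_{p\to q}.
\]
The limit has two nonzero imaginary roots of opposite signs. Hurwitz's theorem gives \eqref{rate}.
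\end{proof}

The symmetric collisions $(-p,p)$ occur at $\omega_0=0$ and $\mu_0=p^2(p^2-1)$, where
\[
n^2D(n)=(n^2-p^2)(n^2+p^2-1).
\]
By reflection, $C_{-p\to p}=C_{p\to-p}=:C_p$. For these collisions the hypothesis of Lemma \ref{lem coll} is simply $C_p\ne0$.

The case $p=1$ recovers the long-wave instability of \cite{CFWX}. Set
\[
N:=Q(-1,2)=s-3\nu+12,\qquad\text{so that}\qquad k^4sN=(1+k^2)\Delta .
\]

\begin{lemma}\label{lem long}
If $\sigma\Delta<0$, small waves are unstable under co-periodic perturbations.
\end{lemma}

\begin{proof}
Here $C_1=sN/6\ne0$ and $\mu_0=0$, so we need the sign of $\mu_\epsilon$. At $\omega=0$, reflection gives $F_{11}=F_{22}$, and hence $\omega_\epsilon=0$. The odd function $u'$ solves \eqref{Fourier} at $\omega=\mu=0$. Therefore
\[
F_{11}(0,0,\epsilon)=F_{12}(0,0,\epsilon)=-\epsilon^2(C_1+o(1)).
\]
Since $\p_\mu F_{11}=-1+o(1)$, we get $\mu_\epsilon=-\epsilon^2(C_1+o(1))$. This has the sign of $\sigma$.
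\end{proof}

\subsection{$b$-KP-I equation}

\begin{proposition}\label{prop I}
For $\sigma=-1$ and $b\neq-1$, small waves are unstable under co-periodic perturbations.
\end{proposition}

\begin{proof}
Lemma \ref{lem long} covers $\Delta>0$. For the other cases we use three collisions of positive modes:
\[
\begin{array}{c|ccc}
(q,p)&(1,2)&(2,3)&(1,4)\\ \hline
\omega_0&\dfrac{12}{1+7k^2}\rule{0pt}{20pt}&\dfrac{60}{1+19k^2}&\dfrac{80}{1+21k^2}\\[10pt]
-\mu_0&\dfrac{12(1+k^2)}{1+7k^2}&\dfrac{36(3+7k^2)}{1+19k^2}&\dfrac{80(1+k^2)}{1+21k^2}
\end{array}
\]
In each case $\omega_0>0>\mu_0$. So the polynomial $n^2D(n)=n^4-k^2\omega_0n^3-n^2-\omega_0n-\mu_0$ has at most two positive zeros, and it is positive for $n\le-1$. Thus no third mode takes part. It suffices to find a collision with $C_{q\to p}C_{p\to q}<0$.

If $\Delta<0$, take $(1,2)$. Then $C_{1\to2}C_{2\to1}=sN<0$.

If $\Delta=0$, then $N=0$. Hence $s=3(\nu-4)$ and $k^2=(\nu-1)/(2\nu-11)$, so that $\nu<1$ or $\nu>11/2$. For the collision $(2,3)$,
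\[
C_{2\to3}C_{3\to2}=Q(1,2)Q(-1,3)=4(\nu-3)(8-\nu).
\]
This is negative if $\nu<1$ or $\nu>8$.

It remains to treat $N=0$ with $11/2<\nu\le8$. Then $k^2\ge7/5$ and $W_2>0$. Take the collision $(1,4)$, for which
\[
d_2:=-D(2)=\frac{17+77k^2}{1+21k^2}\in\Big(\frac{11}3,\frac{21}5\Big),\qquad
d_3:=-D(3)=\frac{8(11+71k^2)}{9(1+21k^2)}\in\Big(3,\frac{10}3\Big).
\]
The four increasing chains give
\[
\frac{C_{1\to4}}{W_2}=(\nu-2)(\nu-3)\Big[\frac52+\frac{20}{d_3}\Big(\frac6{d_2}-1\Big)\Big]-\frac{18}{d_2}\Big(\nu-\frac52\Big)(\nu-4).
\]
The bracket exceeds $5$, while $18/d_2<5$. Therefore $C_{1\to4}>0$. The decreasing chains through $2$ contain the factor $N=0$, and the other two give
\[
\frac{C_{4\to1}}{W_2}=(5-\nu)\Big[5(\nu-3)-\frac{8(9-\nu)}{d_3}\Big].
\]
This bracket exceeds $25/2-28/3>0$, so $C_{4\to1}<0$.
\end{proof}

\begin{remark}\label{rem correction}
For $\Delta<0$, the collision $(1,2)$ gives an unstable eigenvalue with
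\[
\ell^2=\frac{12\kappa k^4}{1+7k^2}+O(a),\qquad
\Re\lambda=k|a|\bigg[\Big(\frac{|\Delta|}{2(1+4k^2)}\Big)^{1/2}+o(1)\bigg].
\]
This disproves \cite[Lemma 4.2]{CFWX}, on which the stability assertion of \cite[Theorem 1.1(a)]{CFWX} rests. The argument there excludes instability when the colliding eigenvalues have equal Krein signatures at $a=0$. That inference requires a Hamiltonian structure for $a\ne0$ as well. Without one, the couplings $C_{1\to2}$ and $C_{2\to1}$ can have opposite signs, as they do here.
\end{remark}

\subsection{$b$-KP-II equation}
The computation in Appendix \ref{app A} gives
\begin{equation}\label{C23}
C_2=\frac{s\,P_2}{240},\qquad C_3=\frac{s\,P_3}{6\cdot378000},
\end{equation}
where
\begin{equation}\label{P2}
P_2=5s(s+\nu+2)-(\nu-5)(11\nu-14)(s+\nu)
\end{equation}
and $P_3\in\Z[s,\nu]$ is given in \eqref{P3}. The next lemma is proved in Appendix \ref{app B}.

\begin{lemma}\label{lem common}
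If $-1<b<-8/11$ or $b=b_*$, then $P_2$ and $P_3$ have no common zero $s>0$.
\end{lemma}

\begin{proposition}\label{prop II}
For $\sigma=1$ and $b\ne-1$, small waves are unstable under co-periodic perturbations.
\end{proposition}

\begin{proof}
Since $s\neq0$, Lemma \ref{lem coll} gives instability whenever $P_2\ne0$ or $P_3\neq0$.

Let $b<-1$, so that $s<0$ and $\nu<1$. If $\Delta<0$, use Lemma \ref{lem long}. Otherwise $N\le0$, that is, $s\le3\nu-12$. Then $s+\nu+2<0$, and \eqref{P2} shows that $P_2>0$.

Let $b>-1$, so that $s>0$. If $-8/11\le b\le3$, then $(\nu-5)(11\nu-14)\le0$ and again $P_2>0$. If $b<-8/11$ or $b=b_*$, use Lemma \ref{lem common}. If $b>3$ and $b\ne b_*$, use Theorem \ref{thm2}(a), whose proof in Section \ref{sec large} does not depend on the present section.
\end{proof}

For example, $P_2=5(s^2+12s+24)$ for CH-KP-II, and $P_2=5s(s+7)$ for DP-KP-II. Both equations thus have an instability at $\ell^2\approx12c_0k^4$, with growth rate of exact order $a^4$.

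\subsection{The case $b=-1$}
The following argument applies at every amplitude.

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
For $b=-1$, equation \eqref{third} says that $(\phi''-\gamma)/\phi$ is constant. After a translation, $\phi=\phi_0-a\cos kx$ with $\gamma=k^2\phi_0$.

Let $\cT V=0$ with $V=\sum V_ne^{inkx}$, $\Re\lambda>0$ and $\ell\ne0$. Then $V_0=0$, and for $n\ne0$,
\[
\Big[i\lambda\frac{1+k^2n^2}{k^3n}+\phi_0(n^2-1)-\frac{\sigma\ell^2}{k^4n^2}\Big]V_n
=\frac a2\left[(n-2)^2V_{n-1}+(n+2)^2V_{n+1}\right].
\]
The weights $m_n=n^2(n^2-1)^2$ satisfy $m_n(n+2)^2=m_{n+1}(n-1)^2$ and $m_1=0$. Multiply the equation by $m_n\overline{V_n}$ and sum over $n\ge1$. The sums converge because $V$ is smooth, and the right-hand side is real. Taking imaginary parts gives
\[
\Re\lambda\sum_{n\ge2}m_n\frac{1+k^2n^2}{n}|V_n|^2=0.
\]
So $V_n=0$ for $n\ge2$, and the equation for $n=1$ then gives $V_1=0$. The negative modes are treated in the same way. Thus $\cT$ is injective, and hence invertible.
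\end{proof}

Together with Propositions \ref{prop I} and \ref{prop II}, this proves Theorem \ref{thm1}(a).

\section{Periodic perturbations: waves of arbitrary amplitude}\label{sec large}

In this section $b>1$, and $\phi$ is as in Lemma \ref{lem large}.

\subsection{$b$-KP-II equation}
We will show that the large periodic eigenvalues of $\cH$ are simple. Introduce the variables
\begin{equation}\label{Liouville}
\tau=\int_0^x\phi^{-1/4}\,dx,\qquad \psi=\phi^{(2b-1)/8}V,\qquad L=\int_0^T\phi^{-1/4}\,dx .
\end{equation}
They transform $\cH$ into an operator with real $L$-periodic coefficients,
\[
\widetilde\cH=\p_\tau^4+A_2\p_\tau^2+A_1\p_\tau+A_0,
\]
which commutes with $\tau\mapsto-\tau$. Assign weight $j$ to $\p_\tau^j\log\phi$ for $j\geq1$, and weight $2$ to $\phi^{\pm1/2}$. Then $A_j$ is a polynomial of weight $4-j$ in these quantities. The factors $\phi^{\pm1/2}$ come only from the term $\gamma-(b+1)\phi$ in $\cM$. In the new variable the profile satisfies
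\begin{equation}\label{calR}
(\p_\tau\log\phi)^2=\cR(\phi):=\phi^{1/2}-r_1\phi^{-1/2}+r_0\phi^{-3/2}-r_2\phi^{-b-1/2}.
\end{equation}

\subsubsection{The nearest complex singularity}

\begin{lemma}\label{lem strip}
There is $h>0$ such that $\log\phi$ extends to an $L$-periodic holomorphic function in $|\Im\tau|<h$. The extension is continuous on $0\le\Im\tau\le h$ except at the points $ih+L\Z$. As $\tau\to ih$ within the strip, $\phi\to0$ and
\begin{equation}\label{sing}
(\tau-ih)\,\p_\tau\log\phi\longrightarrow\frac4{2b+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=2\pi/(2b+1)$, so that $0<\alpha<2\pi/3$, and let $\Sigma=\{0<\arg\phi<\alpha\}$. We construct $\phi(\tau)$ by inverting an integral on $\Sigma$.

\emph{Step 1: the zeros of $\cR$.} On the ray $\phi=re^{i\alpha}$, the last term of \eqref{calR} is real and positive, and
\[
\Im\cR=(r^{1/2}+r_1r^{-1/2})\sin\frac\alpha2-r_0r^{-3/2}\sin\frac{3\alpha}2 .
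\]
This vanishes at a single point $r_*$. It is negative for $r<r_*$ and positive for $r>r_*$.

Let $Z\ge3$ be the number of zeros of $\cR$ in $|\arg\phi|<\alpha$, and apply the argument principle. In the limit, the large arc contributes $\alpha$ and the small arc contributes $2\pi$. If $\cR(r_*e^{i\alpha})>0$, then $\arg\cR$ runs from $0$ to $\alpha/2$ along the ray. This gives $Z=1$, which is impossible. The value $\cR(r_*e^{i\alpha})=0$ is also impossible: a small increase of $r_2$ would keep the three positive zeros and lead to the previous case.

Hence $\cR(r_*e^{i\alpha})<0$. Along the ray, $\arg\cR$ runs from $0$ to $\alpha/2-2\pi$ and stays in $(-2\pi,0)$. It follows that $Z=3$, so the only zeros in $\overline\Sigma$ are $\phi_1,\phi_2,\phi_3$.

\emph{Step 2: the image of the boundary.} Choose $\sqrt\cR>0$ on $(\phi_1,\phi_2)$, and define
\[
\tau(\phi)=\int_{\phi_1}^\phi\frac{d\varphi}{\varphi\sqrt{\cR(\varphi)}}.
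\]
This function is holomorphic in $\Sigma$ and continuous on its closure, including $0$ and $\infty$. On $[\phi_1,\phi_2]$ it is the variable \eqref{Liouville}.

On the four intervals into which $\phi_1,\phi_2,\phi_3$ divide $(0,\infty)$, the values of $\arg\cR$ are $\pi,0,-\pi,-2\pi$. So the image of the positive axis starts at a point $\tau(0)=ih$ with $h>0$. It goes down to $0$, right to $L/2$, up to a point $L/2+ih'$, and then left to $\tau(\infty)$.

Along the ray, Step 1 gives $\Im(1/\sqrt\cR)>0$. Thus $\Im\tau$ increases strictly from $h$ to $h'$, and in particular $h'>h$. Consequently $\tau(\p\Sigma)$ meets the half-plane $\Im\tau\le h$ exactly in the left, bottom and right sides of the rectangle
\[
\Omega=\{0<\Re\tau<L/2,\ 0<\Im\tau<h\}.
\]
Its winding number is $1$ on $\Omega$ and on the open top side, and $0$ at the points of the half-plane outside $\overline\Omega$.

\emph{Step 3: inversion.} By the argument principle, the inverse $\phi(\tau)\in\Sigma$ exists and is holomorphic near $\Omega$ and near the open top side. A point on one of the other three sides has no preimage in $\Sigma$. Indeed, by the open mapping theorem, such a preimage would make some points of winding number $0$ attained. The point has exactly one preimage on $\p\Sigma$.

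By compactness, $\phi(\tau)$ is therefore continuous on $\overline\Omega$. It is positive on those three sides, except that $\phi(ih)=0$. Schwarz reflection of $\log\phi$ across the three sides gives the extension.

Finally, as $\phi\to0$ we have $\cR\sim-r_2\phi^{-b-1/2}$. Hence
\[
\tau-ih=\frac{4}{2b+1}\,\frac{1+o(1)}{\sqrt{\cR(\phi)}},
\]
which is \eqref{sing}.
\end{proof}

Differentiating \eqref{calR} expresses the higher derivatives of $\log\phi$ through $\phi$ and $\p_\tau\log\phi$. They are thus bounded in $0\le\Im\tau<h$ away from $ih+L\Z$. Near $ih$, the first four derivatives are asymptotic to those of $\frac4{2b+1}\log(\tau-ih)$. Moreover $\phi^{\pm1/2}=o(|\tau-ih|^{-2})$. Therefore, in $0\le\Im\tau<h$,
\begin{equation}\label{Aj}
|A_j(\tau)|\le C\operatorname{dist}(\tau,ih+L\Z)^{j-4},\qquad
(\tau-ih)^{4-j}A_j(\tau)\to\alpha_j\quad\text{as }\tau\to ih .
\end{equation}

The constants $\alpha_j$ are those obtained by taking $\phi$ proportional to $\tau^{4/(2b+1)}$ and omitting the term $\gamma-(b+1)\phi$. In the variable $x$, this means $\phi=x^g$ with $g=2/(b+1)$, and then
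\[
\p_x^2\left(\phi\p_x^2+(b-1)\phi'\p_x+\phi''\right)x^r=(r-g)(r-g+1)(r+g-2)(r+g-3)\,x^{r+g-4}.
\]
Under \eqref{Liouville}, $V=x^r$ corresponds to a multiple of $\tau^\rho$ with $\rho=\frac{2b-1}{2(2b+1)}+\frac{2(b+1)}{2b+1}r$. So the model equation $\psi''''+\sum_j\alpha_j\zeta^{j-4}\psi^{(j)}=\psi$ is
\begin{equation}\label{model}
\prod_{j=1}^4(\zeta\p_\zeta-\rho_j)\psi=\zeta^4\psi,\qquad
\rho_{1,2}=\frac32\pm\frac{2(b-1)}{2b+1},\quad \rho_{3,4}=\frac32\pm\frac{4b}{2b+1}.
\end{equation}

\subsubsection{Reflection by the singularity}
For a function $\psi(\zeta)$ and $\eta\in\{\pm1,\pm i\}$, set
\[
Y_\eta:=\frac14\sum_{j=0}^3\eta^{-j}\psi^{(j)}.
\]
This is the component of $\psi$ along $e^{\eta\zeta}$.

\begin{lemma}\label{lem model}
Let $b\neq b_*$. Suppose that $\psi$ solves \eqref{model} on the line $\Im\zeta=-1$, that it is bounded there, and that $Y_{-i}\to0$ at both ends of the line. Then $\psi=0$.
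\end{lemma}

\begin{proof}
We use a theorem of Barnes; see \cite[\S5.7]{Luke}. The Meijer function $G^{4,0}_{0,4}(t\,|\,b_1,\dots,b_4)$ solves $\prod_j(t\p_t-b_j)G=tG$. For every $\delta>0$, as $t\to\infty$ in $|\arg t|\le5\pi-\delta$, it is asymptotic to a nonzero constant times
\[
t^{(\sum b_j-3/2)/4}\exp(-4t^{1/4}).
\]
Take $b_j=\rho_j/4$ and $t=(\zeta/4)^4$. Since $\sum\rho_j=6$, we obtain a solution $G_0$ of \eqref{model} with $G_0\sim e^{-\zeta}$ in closed subsectors of $|\arg\zeta|<5\pi/4$. By Cauchy's estimates this relation may be differentiated.

The functions $G_m(\zeta):=G_0(e^{im\pi/2}\zeta)$ also solve \eqref{model}. On the line we take $-\pi<\arg\zeta<0$. Then $G_m\sim\exp(-i^m\zeta)$ at the right end for $m=-1,0,1,2$, and at the left end for $m=0,1,2,3$. Each of these two quadruples is a basis of solutions. The hypotheses on $\psi$ therefore imply
\[
\psi\in\operatorname{span}(G_{-1},G_0)\cap\operatorname{span}(G_2,G_3).
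\]

The rotation $\zeta\mapsto e^{i\pi/2}\zeta$ is the monodromy at the regular singular point $t=0$. Its eigenvalues are $e^{i\pi\rho_j/2}$. Let $E_1,\dots,E_4$ be their elementary symmetric functions. The Cayley--Hamilton theorem gives
\[
G_3=E_1G_2-E_2G_1+E_3G_0-E_4G_{-1}.
\]
So the intersection above is trivial if $E_2\ne0$. With $\theta$ as in \eqref{bstar}, the eigenvalues are $e^{3\pi i/4}e^{\pm3i\theta}$ and $e^{3\pi i/4}e^{\pm2i\theta}$. Hence
\[
E_2=-i(2+4\cos2\theta\cos3\theta)=-2i(1+\cos\theta+\cos5\theta)\ne0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem coexist}
Let $b\ne b_*$. For all sufficiently large $\mu>0$, the equation $\widetilde\cH\psi=\mu\psi$ does not have two independent $L$-periodic solutions.
\end{lemma}

\begin{proof}
Suppose that it does along a sequence $\mu=\varrho^4\to\infty$. The solutions extend to periodic holomorphic functions in $|\Im\tau|<h$. Restrict them to the line
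\[
\tau=ih+\zeta/\varrho,\qquad \zeta=r-i,\quad r\in\R .
\]
Regard $Y=(Y_\eta)_\eta$ as a $\varrho L$-periodic function of $r$, and put $|Y|=\max_\eta|Y_\eta|$. In the variable $\zeta$ the equation is $\psi''''+\sum_j\varrho^{j-4}A_j\psi^{(j)}=\psi$. By \eqref{Aj},
\begin{equation}\label{Ysys}
|Y_\eta'-\eta Y_\eta|\le C\big(1+\operatorname{dist}(r,\varrho L\Z)\big)^{-2}|Y|,
\end{equation}
with $C$ independent of $\varrho$. Since there are two independent periodic solutions, we can choose one with
\[
Y_{-i}(\varrho L/2)=0,\qquad \max_r|Y|=1.
\]

Let $1\le M<\varrho L/2$, and integrate \eqref{Ysys} on $I=[M,\varrho L-M]$. For $\eta=-i$ start from the midpoint. For $\eta=i$ and $\eta=-1$ start from the left endpoint. For $\eta=1$ start from the right endpoint, where $Y(\varrho L-M)=Y(-M)$. In each case the exponential factor has modulus at most one. We obtain
\begin{equation}\label{Yest}
\max_I|Y_{-i}|\le\frac{C'}M,\qquad \max_I|Y|\le\max_{|r|\le M}|Y|+\frac{C'}M,
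\end{equation}
with $C'$ independent of $\varrho$ and $M$. The second bound shows that $\max_{|r|\le M_0}|Y|\ge1/2$ for some fixed $M_0$.

By the Arzel\`a--Ascoli theorem and \eqref{Aj}, a subsequence converges locally uniformly to a nonzero bounded solution of \eqref{model}. By the first bound in \eqref{Yest}, the limit satisfies $|Y_{-i}(\pm M)|\le C'/M$ for all $M\ge1$. This contradicts Lemma \ref{lem model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Let $p$ be a large integer, and consider the circle $|\mu-(2\pi p/L)^4|=p^{5/2}$. Fourier series show that, on this circle,
\[
\big\|(\widetilde\cH-\p_\tau^4)(\p_\tau^4-\mu)^{-1}\big\|_{L^2\to L^2}=O(p^{-1/2}).
\]
Hence $\widetilde\cH$ has exactly one eigenvalue inside the circle on even periodic functions, and exactly one on odd periodic functions, counted with algebraic multiplicity. Both are real because the operator is real. By Lemma \ref{lem coexist} they are distinct. Thus $\cH$ has an algebraically simple positive eigenvalue inside the circle.

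We now argue as in \cite{RT}. For small real $\lambda$, the operator $\cH+\lambda(1-\p_x^2)\p_x$ is a real and relatively small perturbation of $\cH$. The simple eigenvalue therefore persists as a real eigenvalue $\mu(\lambda)>0$ inside the same circle. Choose a small $\lambda_p>0$, and put $\ell_p=\mu(\lambda_p)^{1/2}$. Then $\cT(\lambda_p,\ell_p)$ has a nontrivial kernel, and $\ell_p\sim(2\pi p/L)^2$.
\end{proof}

\subsection{$b$-KP-I equation}
For $b=2,3$ the problem has a self-adjoint form, and a variational version of the argument of \cite{RT} applies.

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
We work with periodic functions of mean zero, and let $\Pi$ be the projection onto them. Set $\mathcal B=1$ if $b=2$, and $\mathcal B=(4-\p_x^2)^{-1}$ if $b=3$. Applying $-\mathcal B\p_x^{-2}$ turns $\cT V=0$ into
\begin{equation}\label{KPJ}
(\cK+\ell^2\cP)V=\lambda\cJ V,\qquad
\cK=-\Pi\mathcal B\cM,\quad \cP=-\mathcal B\p_x^{-2},\quad \cJ=\mathcal B(1-\p_x^2)\p_x^{-1}.
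\end{equation}
The operator $\cP$ is positive, while $\cJ$ is skew-adjoint and reverses parity. The operator $\cK$ is self-adjoint, since
\[
\cK=\Pi(-\p_x\phi\,\p_x-\phi''+3\phi-\gamma)\quad(b=2),\qquad
\cK=\Pi(\phi-\gamma\mathcal B)\quad(b=3).
\]
Its essential spectrum is empty for $b=2$, and lies in $[\phi_1,\infty)$ for $b=3$.

\emph{Odd functions.} We claim that $\cK\ge0$ on odd functions. For $b=2$, the function $\phi'$ lies in the kernel of the Sturm--Liouville operator $-\cM$ and is positive on $(0,T/2)$. It is therefore the Dirichlet ground state, which proves the claim. For $b=3$, the function $\phi\phi'$ plays the same role for $4-\p_x^2-\gamma/\phi$. Hence $0<\gamma/\phi\le4-\p_x^2$ on odd functions, and inversion gives $\gamma\mathcal B\le\phi$. In both cases $\cK+\ell^2\cP$ is positive and invertible on odd functions for $\ell>0$.

\emph{Even functions.} Differentiating $\cM\phi'=0$ gives
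\[
-\cM\phi''=2\phi'\phi'''+(b-1)(\phi'')^2-(b+1)(\phi')^2 .
\]
For $b=2$, the product of this function with $\phi''$ is $[\phi'(\phi'')^2-(\phi')^3]'$. The function itself is not constant. Indeed, at the extrema of $\phi$ it equals $R'(\phi_j)^2/4$, and $|R'(\phi_1)|>|R'(\phi_2)|$ because $R=\prod_j(\phi-\phi_j)/\phi$. For $b=3$, the same identity reads $\cK\phi''=-\Pi(\phi')^2$.

In both cases $\langle\cK\phi'',\phi''\rangle=0$ and $\cK\phi''\neq0$. So the quadratic form of $\cK$ takes a negative value on even functions.

\emph{Conclusion.} For real $\lambda$, eliminate the odd part of $V$ from \eqref{KPJ}. This leaves the self-adjoint operator
\[
\mathcal S(\lambda,\ell)=\cK+\ell^2\cP+\lambda^2\cJ^*(\cK+\ell^2\cP)^{-1}\cJ
\]
on even functions. The last term is nonnegative, bounded, and norm continuous in $\ell>0$. It is compact if $b=3$.

Fix $\ell_1>0$, and then $\lambda>0$, so small that $\inf\operatorname{spec}\mathcal S(\lambda,\ell_1)<0$. The operator $\cK+\ell^2\cP$ is bounded below by the Fourier multiplier
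\[
\phi_1\xi^2-C+\frac{\ell^2}{\xi^{2}}\quad(b=2),\qquad
\phi_1-\frac{\gamma}{4+\xi^2}+\frac{\ell^2}{\xi^2(4+\xi^2)}\quad(b=3).
\]
Hence $\inf\operatorname{spec}\mathcal S(\lambda,\ell)>0$ for large $\ell$. By continuity this infimum vanishes at some $\ell>\ell_1$. It lies below the essential spectrum, so it is an eigenvalue. We obtain a nontrivial solution of \eqref{KPJ} with $\lambda>0$, which is smooth by bootstrapping.
\end{proof}

\section{Non-periodic perturbations}\label{sec nonper}

Suppose that $\cT(\lambda,\ell)V=0$ has a nonzero periodic solution, of any period. Then $\cT$ is not injective on $C^4_{\rm bdd}(\R)$. Also, for a cutoff function $\chi$, the functions $n^{-1/2}\chi(x/n)V(x)$ have $L^2$ norms bounded away from zero, while their images under $\cT$ tend to zero. So $\cT$ is not invertible on $L^2(\R)$ either. All the instabilities found above therefore persist for localized and bounded perturbations.

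\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Only $b=-1$ remains. Then $Q(m,n)=(m-n)^2$, and $W_j=0$ for $j\ge2$. We use perturbations of twice the period, with $\Lambda=\frac12+\Z$. The symmetric collisions with $p=\frac12$ and $p=\frac32$ occur at $\mu_0=-\frac3{16}$ and $\mu_0=\frac{45}{16}$, respectively. Their coefficients are
\[
C_{1/2}=Q(1,-\tfrac12)\ne0,\qquad
C_{3/2}=\frac{Q(1,-\frac32)\,Q(1,-\frac12)\,Q(1,\frac12)}{D(\frac12)^2}\ne0 .
\]
By Lemma \ref{lem coll}, the first collision gives instability for $\sigma=-1$, as already found in \cite[Theorem 5.1]{CFWX}. The second gives instability for $\sigma=1$.
\end{proof}

\appendix

\section{Small-amplitude expansion}\label{app A}

The recursion \eqref{W} gives $W_2=s/6$, $W_3=W_2(s+\nu)/8$, and
\begin{align*}
360\,W_4/W_2&=5s^2+15\nu s+6\nu(\nu+1),\\
17280\,W_5/W_2&=25s^3+150\nu s^2+(177\nu^2+132\nu)s+36\nu(\nu+1)(\nu+2),\\
1209600\,W_6/W_2&=175s^4+1750\nu s^3+(4095\nu^2+2520\nu)s^2\\
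&\quad+(2520\nu^3+5544\nu^2+3024\nu)s+288\nu(\nu+1)(\nu+2)(\nu+3).
\end{align*}
For an integer $p$, the sum \eqref{chain} defining $C_p$ is evaluated by setting $v_{-p}=1$, $v_0=0$, and
\begin{equation}\label{rec}
\begin{aligned}
D(n)v_n&=\sum_{-p\le m<n}Q(n-m,m)W_{n-m}v_m\qquad(0<|n|<p),\\
C_p&=\sum_{-p\le m<p}Q(p-m,m)W_{p-m}v_m .
\end{aligned}
\end{equation}

For $p=2$ we have $D(\pm1)=-12$, and \eqref{rec} gives
\begin{align*}
1440\,C_2/W_2&=4(s-9\nu+45)(5s^2+15\nu s+6\nu^2+6\nu)+10sN^2\\
&\quad-15(s+\nu)\left[(s-4\nu+20)N+s(s-7\nu+32)\right]=36P_2 .
\end{align*}

For $p=3$ we have $D(\pm1)=-72$ and $D(\pm2)=-15$. We find successively
\begin{align*}
-15\,v_{-2}&=s-4\nu+20,\\
-720\,v_{-1}&=s^2+(32-7\nu)s-8\nu^2+72\nu-160,\\
-51840\,v_1/W_2&=3s^3+(264-30\nu)s^2-(493\nu^2-3276\nu+4064)s\\
&\quad-348\nu^3+2508\nu^2-4440\nu+1920,\\
-3888000\,v_2/W_2&=75s^4+(10740-750\nu)s^3-(30853\nu^2-211392\nu+217280)s^2\\
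&\quad-(64716\nu^3-443004\nu^2+600240\nu-134400)s\\
&\quad-20448\nu^4+130752\nu^3-136800\nu^2-28800\nu .
\end{align*}
The last line of \eqref{rec} is
\[
C_3=(s-19\nu+100)W_6+(s-11\nu+60)W_5v_{-2}+(s-5\nu+30)W_4v_{-1}+(s+\nu)(W_2v_1+v_2).
\]
Substitution yields $C_3=W_2P_3/378000$, where
\begin{equation}\label{P3}
P_3=735s^4+f_3s^3+f_2s^2+f_1s+f_0
\end{equation}
and, with $\beta=b+1=\nu-1$,
\begin{align*}
f_3&=21(96+1029\beta-187\beta^2),\\
f_2&=-7(1581-9570\beta-11123\beta^2+2828\beta^3),\\
f_1&=-(33372-67983\beta-159271\beta^2-40065\beta^3+17851\beta^4),\\
f_0&=-6(4104-3762\beta-15003\beta^2-6907\beta^3+627\beta^4+397\beta^5).
\end{align*}
This proves \eqref{C23}.

\section{The number $b_*$ and proof of Lemma \ref{lem common}}\label{app B}

\begin{lemma}\label{lem bstar}
Equation \eqref{bstar} has exactly one solution $b_*>1$, and this solution is transcendental.
\end{lemma}

\begin{proof}
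The map $b\mapsto X=2\cos\theta$ is a bijection from $(1,\infty)$ onto $(-1,0)$. We have
\[
2(1+\cos\theta+\cos5\theta)=(X+1)f(X),\qquad f(X)=X(X-1)(X^2-4)+2 .
\]
The polynomial $f$ is positive for $X\ge0$, because $(X-1)(2-X)\cdot X(X+2)<2$ on $(1,2)$. By Descartes' rule it has at most two negative zeros. The values $f(-2)=2$, $f(-1)=-4$, $f(0)=2$ place one zero in $(-2,-1)$ and one zero $X_*$ in $(-1,0)$. This proves existence and uniqueness, and it shows that $f$ has two nonreal zeros.

The polynomial $f$ is irreducible over $\mathbb Q$. It has no integer zero. A factorization $(X^2+mX+n)(X^2+m'X+n')$ over $\Z$ would require $nn'=2$ and $m+m'=-1$. Then $mm'=-4-n-n'$ would be odd, although $m$ and $m'$ have opposite parities.

Let $\theta_*$ correspond to $b_*$. Since $X_*$ has nonreal conjugates, $\theta_*/\pi$ is irrational. Since $e^{i\theta_*}=(-1)^{\theta_*/\pi}$ is algebraic, the Gelfond--Schneider theorem \cite{Baker} shows that $\theta_*/\pi$ is transcendental. Hence so is $b_*$.
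\end{proof}

\begin{proof}[Proof of Lemma \ref{lem common}]
The resultant of $P_2$ and $P_3$ with respect to $s$ belongs to $\Z[\nu]$. It is not identically zero: at $\nu=5$ we have $P_2=5s(s+7)$, while $P_3=756000$ at $s=0$ and $P_3=-184800$ at $s=-7$. So the resultant does not vanish at the transcendental number $\nu=b_*+2$.

Now let $0<\beta<3/11$, $s>0$ and $P_2=0$. By \eqref{P2},
\[
5s+\frac{10s}{s+14/11}<5s+\frac{10s}{s+\nu}=(4-\beta)(3-11\beta).
\]
The left-hand side increases with $s$. It exceeds $12$ at $s=7/5$, and it exceeds $7.41$ at $s=3/4$. Therefore $s<7/5$ in all cases, and $s<3/4$ if $\beta\ge1/10$. The coefficients $f_0,\dots,f_3$ are increasing on $0\le\beta\le3/11$.

If $\beta\le1/10$, then $f_3<4200$, $f_2<0$, $f_1<0$ and $f_0<-21000$. Thus
\[
P_3<735(7/5)^4+4200(7/5)^3-21000<0.
\]
If $\beta\ge1/10$, then $f_3<7700$, $f_2<12600$, $f_1<-2200$ and $f_0<-10900$. Since $s<3/4$,
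\[
P_3<735s^4+7700s^3+s(12600s-2200)-10900<233+3249+5438-10900<0.\qedhere
\]
\end{proof}

\end{document}
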